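\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\sing}{\operatorname{Sing}}
\newcommand{\ex}{\operatorname{Ex}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Semi log resolutions in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note strengthens Koll\'ar's semi log resolution theorem
\cite[Thm.16]{kol08} in two ways. We determine exactly which open sets
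such a resolution can leave unchanged, and we go beyond characteristic 0.
The result (\ref{main.thm}) holds for all excellent threefolds, including
characteristic 2 and mixed characteristic. In any dimension, if 2 is invertible,
it is equivalent to the existence of ordinary log resolutions.
For threefolds, allowing finitely many further singular points
lets us keep the whole normal crossing locus (\ref{3fold.thm}).

All schemes are Noetherian, separated, excellent and of finite dimension.

\begin{defn}[Pairs and modifications]\label{pair.defn}
A {\it pair} $(X,D)$ is a reduced scheme $X$ with a nowhere dense closed subset
$D$. It is {\it snc} if $X$ is regular and $D$ is a divisor whose irreducible
components are regular and meet transversally.

Let $U\subset X$ be open and dense. A {\it $U$-modification} is a proper
morphism $f:X'\to X$ such that $X'$ is reduced, $f^{-1}(U)$ is dense and
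$f^{-1}(U)\to U$ is an isomorphism. We view $U$ as a subset of $X'$ and
always write
$$
D':=f^{-1}\bigl(D\cup (X\setminus U)\bigr).
$$
A {\it $U$-blow-up} is the blow-up of an ideal sheaf that is trivial on $U$.
A composite of $U$-blow-ups is a $U$-blow-up \cite[5.1.4]{rg}.
If $Z\subset U$ is closed, with closure $\bar Z\subset X$, then every
$Z$-blow-up of $\bar Z$ is induced by a $U$-blow-up of $X$: blow up the
preimage of the ideal in $\cO_X$.

We say that $X$ satisfies $(R_n)$ if the following form of log resolution holds.
Whenever $(S,T)$ is a pair, quasi projective over $X$ and of dimension $\leq n$,
that is snc on a dense open set $V$, there is a $V$-blow-up such that
$(S',T')$ is snc.
\end{defn}

\begin{defn}[Normal crossing points]\label{nc.defn}
A point $x\in X$ is {\it nc of multiplicity $k$} if the completed strict
henselization of $\cO_{X,x}$ is $R/(x_1\cdots x_k)$, where the $x_i$ are part of a
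regular system of parameters of a regular local ring $R$.
By excellence this is an open condition, and the $x_i$ can be chosen on an
\'etale neighborhood, as generators of the ideals of the branches.

Let $Z$ be the set of nc points of multiplicity $k\geq 2$. It is regular, with
ideal $I=(x_1,\dots,x_k)$. Its preimage in the normalization is a finite \'etale
cover $\pi:W\to Z$ of degree $k$, the {\it branch cover}. The class of $x_i$
spans a well defined line in $I/I^2$, so there is a line bundle $L$ on $W$
such that
$$
I/I^2=\pi_*L \quad\mbox{and, \'etale locally,}\quad
\gr_I\cO_X=\cO_Z[x_1,\dots,x_k]/(x_1\cdots x_k).
\eqno{(\ref{nc.defn}.1)}
$$
\end{defn}

\begin{defn}[Double points]\label{double.defn}
Let $\nu:Y\to X$ be the normalization, and let $Z\subset X$ and $B\subset Y$ be
the subschemes defined by the conductor. We call $x\in Z$ a {\it double point}
if, over a neighborhood of $x$, the scheme $Y$ is regular, $B$ is a regular
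divisor and $\pi:B\to Z$ is flat of degree 2. Then $Z$ is regular at $x$, and
$\cO_X$ consists of the functions on $Y$ whose restriction to $B$ comes from $Z$.

Let $y$ be an equation of $B$ and choose $s\in \cO_Y$ such that $1,s$ is a basis
of $\cO_B$ over $\cO_Z$. Then $\cO_Y=\cO_X+\cO_Xs$, so $s^2+bs+a=0$ for some
$a,b\in\cO_X$. The ideal of $Z$ is generated by $y$ and $z:=sy$, hence
$X$ is formally the hypersurface
$$
z^2+byz+ay^2=0.
$$
If 2 is invertible, we can take $b=0$. Then $a$ is a unit or a regular parameter
on $Z$, and we have an nc point or a pinch point.

In characteristic 2 one also gets the surfaces $z^2+w^ryz+wy^2=0$ for $r\geq 1$,
and we allow $\pi$ to be inseparable. No finite list of singularities could be
used instead. In these examples the discriminant of the branch cover has order
$2r$ at the origin of the $w$-axis, and this is not changed by a modification
that is an isomorphism at the generic point of the axis.
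\end{defn}

\begin{defn}[Semi-regular pairs]\label{sreg.defn}
A pair $(X,D)$ is {\it semi-regular} if every $x\in X$ is of one of the
following types.
\begin{enumerate}
\item $(X,D)$ is snc at $x$.
\item $x$ is a double point and, over a neighborhood of $x$, the set $\nu^{-1}(D)$
is a divisor and both $\bigl(Y,B+\nu^{-1}(D)\bigr)$ and $(Z,D\cap Z)$ are snc pairs.
Where 2 is invertible, we also ask that the union of $D\cap Z$ with the
discriminant locus of $\pi$ be snc.
\item $x$ is nc of multiplicity $k\geq 3$ and $D=(t_1\cdots t_r=0)$ near $x$,
where the $t_j\in \cO_{X,x}$ restrict to part of a regular system of parameters on
the multiplicity $k$ locus.
\end{enumerate}
This is an open condition. We call $X$ semi-regular if $(X,\emptyset)$ is.
A semi-regular pair is {\it semi-snc} if the irreducible components of $X$ are
regular.

If 2 is invertible then, after completion, (2) gives exactly the double nc and
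pinched models of \cite[Thm.16]{kol08}. To see this, lift equations of the
components of $\pi^{-1}(D\cap Z)$ to equations of the components of
$\nu^{-1}(D)$. The lift of a function on $Z$ lies in $\cO_X$, and the lift of an
anti-invariant equation of the ramification divisor can be used as $s$.
\end{defn}

\begin{say}[Earlier work]\label{history.say}
In \cite[Thm.16]{kol08}, $X$ is defined over a field of characteristic 0.
The open set $U$ that is kept has only nc points of multiplicity $\leq 2$, and
$D\cap U$ is smooth and disjoint from $\sing U$.

Much more is now known in characteristic 0. The semi-snc locus can be kept
\cite{bv}, which solves \cite[Problem 19]{kol08}. Pinch points are treated by smooth
blow-ups in \cite{bm}. The whole nc locus can be kept, with an explicit list of
extra singularities, in dimensions 3 \cite{blm} and 4 \cite{bbr}. In every
dimension it can be kept if one allows weighted blow-ups and orbifolds
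\cite{bb, wlo, at, bbb}. These proofs use the invariants or the functoriality of
the characteristic 0 resolution algorithms.

Outside characteristic 0, the results I know of concern surfaces.
Semi-resolutions with only nc and pinch points are constructed in \cite{pos} over
fields of characteristic $\neq 2$, and in \cite{abp} for excellent surfaces away from
characteristic 2. The name semi-regular is taken from the latter.
\end{say}

The pinch point cannot be removed because its two branches have monodromy
\cite[8]{kol08}. Once pinch points are allowed, the monodromy along the deeper
strata turns out to be the only obstruction.

\begin{defn}\label{unram.defn}
Let $U\subset X$ be a semi-regular open set and $U^{(k)}\subset U$ the locus of
points of multiplicity $k$. For $k\geq 3$, the branch cover $W\to U^{(k)}$ is
{\it unramified at infinity} if, for every normal scheme $Z'$ that is proper and
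birational over the closure of $U^{(k)}$ in $X$, the normalization of $Z'$ in $W$ is
\'etale over the codimension 1 points of $Z'$.
\end{defn}

\begin{thm}\label{main.thm}
Let $(X,D)$ be a pair of dimension $n$ that is semi-regular on a dense open set
$U$. Assume that
\begin{enumerate}
\item[(a)] $n\leq 3$, or
\item[(b)] $X$ is a $\Q$-scheme, or
\item[(c)] $2$ is invertible on $X$ and $X$ satisfies $(R_n)$.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}
\item There is a $U$-modification $f:X'\to X$ such that $(X',D')$ is semi-regular.
\item For every $k\geq 3$, the branch cover of $U^{(k)}$ is unramified at infinity.
\end{enumerate}
For any such $f$, the set $U^{(k)}$ is dense in $X'^{(k)}$ for every $k$.
One can choose $f$ to be a $U$-blow-up, hence projective, in cases {\rm (b)} and
{\rm (c)}, and in case {\rm (a)} if $n\leq 2$ or $X$ is quasi projective over a
perfect field.
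\end{thm}

If $U$ is regular then the conclusion is an ordinary log resolution. Thus,
over ${\mathbb Z}[1/2]$, semi log resolutions exist in dimensions $\leq n$ iff
log resolutions do.

Condition (\ref{main.thm}.2) is automatic in the next two cases. The first
contains \cite[Thms.13 and 16]{kol08}. The second gives the resolution asked for in
\cite[Problem 19]{kol08} for threefolds of any characteristic, with projectivity
as in (\ref{main.thm}).

\begin{cor}\label{main.cor}
Let $(X,D)$ and $U$ be as in (\ref{main.thm}), with $D$ a divisor.
\begin{enumerate}
\item If every point of $U$ has multiplicity $\leq 2$, there is a $U$-modification
such that $(X',D')$ and $\bigl(X',f^{-1}_*D+\ex(f)\bigr)$ are both semi-regular.
If $X$ is demi-normal and $D$ contains no component of the conductor, one can choose
$U$ to contain all codimension $1$ points, and then $f_*\cO_{X'}=\cO_X$.
\item If $(X,D)$ is semi-snc on $U$, there is a $U$-modification such that
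$(X',D')$ is semi-snc.
\end{enumerate}
\end{cor}

On a threefold, (\ref{main.thm}.2) can fail only at finitely many places of the
triple curve. Each of these costs one extra singular point.

\begin{thm}\label{3fold.thm}
Let $X$ be a reduced scheme of dimension $\leq 3$ and $U$ its semi-regular locus,
which contains all nc points. There is a $U$-modification $X'\to X$ such that
\begin{enumerate}
\item the normalization $Y'$ of $X'$ is regular,
\item the conductor $B'\subset Y'$ is a semi-regular divisor,
\item the closure of $U^{(3)}$ in $X'$ is regular, and $X'$ is semi-regular except at
the finitely many points of this closure over which the branch cover ramifies.
\end{enumerate}
\end{thm}

The proof in \cite{kol08} resolves the normalization equivariantly and then glues.
We use neither equivariant nor functorial resolution. Instead we resolve the closure of
a stratum as an abstract scheme, and then blow up outside $U$ until $X$ looks like
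its normal cone along the stratum. We start with the resolution results that are needed.

\begin{prop}\label{logres.prop}
Let $(S,T)$ be a pair that is snc on a dense open set $V$. If $S$ is a $\Q$-scheme or
$\dim S\leq 3$, there is a $V$-modification such that $(S',T')$ is snc.
It can be chosen to be a $V$-blow-up if $S$ is a $\Q$-scheme, if $\dim S\leq 2$, or if
$S$ is a quasi projective threefold over a perfect field.
\end{prop}

Proof. First blow up $S\setminus V$. For $\Q$-schemes, resolve $S$ by
\cite[1.1.6]{tem} and apply \cite[1.1.3]{tem} to the components of $T'$.

If $\dim S\leq 3$, there is a proper resolution that is an isomorphism over the
regular locus \cite[1.1]{cp19}. For $\dim S\leq 2$ it can be chosen to be a blow-up
\cite[0.1]{cjs}. For quasi projective threefolds over a perfect field it can be
chosen projective \cite{cp09}. The proof of \cite[Thm.1]{kw}, applied to the
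normalization, then produces one with an ample exceptional divisor, and it makes
no change over the regular locus. This is a $V$-blow-up.

We may thus assume that $S$ is regular and, by \cite[0.4]{cjs}, that
$E:=S\setminus V$ is an snc divisor contained in $T$. The rest is Szab\'o's lemma
\cite{sza}, which we prove as in \cite[6]{kol08}. Let $T_1,\dots,T_m$ be the other
components of $T$. We make $T$ snc along each $T_i$ in turn, keeping $E$ snc, by
blowing up regular centers in $T_i\cap E$. Since $\dim S\leq 3$, on the snc locus of
$T$ such a center is locally a closed point or a stratum of $T$. So $T$ stays snc
wherever it already was.

By \cite[0.3]{cjs}, blowing up regular centers in $T_i$ that lie over
$\sing T_i\cup(T_i\cap E)\subset E$ makes $T_i+E$ snc. Next blow up closed points of
$T_i\cap E$ until $(E+\sum_{j\neq i}T_j)|_{T_i}$ has snc support. If a component of
$E\cap T_i$ lies in some $T_j$, blow it up. This does not change $T_i$, and it lowers
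the coefficient of this component in $T_j|_{T_i}$. In the end $T_j|_{T_i}$ is the
closure of $T_j\cap T_i\cap V$. It is regular, since two of its components cannot
meet on $E$. Thus $T$ is snc along $T_i$. \qed

\medskip

Let $(Z,T)$ be a pair and $\pi:B\to Z$ a finite flat morphism of degree 2.
Call $\pi$ {\it good} if $(Z,T)$ and $\bigl(B,\pi^{-1}(T)\bigr)$ are snc and, where 2 is
invertible, the union of $T$ and the discriminant locus is snc.

\begin{prop}\label{cover.prop}
Let $(Z,T)$ be a pair, $V\subset Z$ a dense open set and $B\to V$ a good double cover.
Assume that $\dim Z\leq 2$, or that $2$ is invertible and $Z$ satisfies
$(R_{\dim Z})$. Then there is a $V$-blow-up $Z'\to Z$ such that the normalization
$B'$ of $Z'$ in $B$ is a good double cover of $(Z',T')$.
\end{prop}

Proof. Let $\Delta\subset Z$ be the closure of the discriminant locus in $V[1/2]$.

If 2 is invertible, apply $(R_{\dim Z})$ to $(Z,T\cup\Delta)$. Locally $B'$ is given
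by $s^2=a$, where $(a=0)$ is a reduced subdivisor of an snc divisor. It is regular on
$V$. If two of its components meet, blow up their intersection. The exceptional
divisor has multiplicity 2 in $(a=0)$, so it is not in the discriminant of the
normalization. Eventually $(a=0)$ is regular, and then the cover is good.

Now let $\dim Z\leq 2$. Choose a regular $V$-blow-up $Z_1\to Z$ on which the preimage
of $Z\setminus V$ is a divisor, and the preimage of $T\cup\Delta\cup(Z\setminus V)$
is snc at every point outside $V$. Let $B_1$ be a log resolution, as in
(\ref{logres.prop}), of the normalization of $Z$ in $B$ and the preimage of $T$.
By flattening \cite[5.2.2]{rg}, there is a regular $V$-blow-up $Z'$ such that $Z'$
dominates $Z_1$ and $B'$ dominates $B_1$. A proper birational morphism of regular
surfaces is a composite of point blow-ups. It is therefore enough to make $B'$
regular while keeping $Z'$ regular.

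This is the simultaneous resolution of \cite{liu}; we recall the argument. Being
normal, $B'$ is flat over $Z'$, so it is locally given by $s^2+bs+a=0$. If $y\in B'$ is
a singular point over $z$ then, after translating $s$, we have $b\in\m_z$ and
$a\in \m_z^2$. Hence $\m_y$ is integral over $\m_z\cO_{B'}$, and the normalization of
the blow-up of $y$ is the normalization in $B$ of the blow-up of $z$. By \cite{lip},
repeatedly blowing up the singular points and normalizing resolves $B'$. \qed

\begin{defn}[Dilatations]\label{dil.defn}
Let $S$ be a reduced scheme, $G$ an effective Cartier divisor and
$j:V\to S$ the inclusion of its complement. Let $Z\subset V$ be a reduced closed
subscheme with ideal $I$ and closure $\bar Z\subset S$. A {\it lattice} is a coherent
$\cO_{\bar Z}$-submodule $\Lambda\subset j_*(I/I^2)$ that equals $I/I^2$ on $V$.
Since $j$ is affine, there is a coherent subsheaf $M\subset j_*I$ that equals $I$ on
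$V$ and has image $\Lambda$. The {\it $N$th dilatation} is
$$
S_N:=\spec_S \cO_S[M(NG)], \quad\mbox{where}\quad \cO_S[M(NG)]\subset j_*\cO_V.
$$
It is an open subset of the blow-up of the fractional ideal $\cO_S+M(NG)$, and this
is a $V$-blow-up.

On a chart $\spec A\subset S$ where $G=(g=0)$, we have $M\subset I\subset A_g$. Write
$$
A_N:=A[g^{-N}M]\quad\mbox{and}\quad I_N:=I\cap A_N.
$$
\end{defn}

This construction is modeled on N\'eron's smoothening and on deformation to the normal
cone. In characteristic 0, repeated blow-ups at the boundary of an nc stratum are
used in \cite{bbr, bb} to split the equation of $X$. Here we also need the freedom to
prescribe the lattice.

\begin{lem}\label{dil.lem}
With the above notation, each of the following holds for $N\gg 1$.
\begin{enumerate}
\item Any given element of $I$ lies in $gI_N$.
\item $I_N$ is generated by $g^{-N}M$, and the closure of $Z$ in $S_N$ maps
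isomorphically to $\bar Z$. In particular it is closed in the blow-up.
\item $\gr_{I_N}A_N$ is the $\cO_{\bar Z}$-subalgebra of $\gr_IA_g$ generated by
$g^{-N}\Lambda$.
\item Let $H$ be a finite $A_g$-algebra and $c\in H$ a given element whose image in
$H/IH$ is integral over $A$. Then $c$ is integral over $A_N$.
\item If the scheme theoretic preimage $W$ of $Z$ in the normalization of $V$ is normal,
then the closure of $W$ in the normalization of $S_N$ is the normalization of
$\bar Z$ in $W$.
\end{enumerate}
\end{lem}

Proof. It is enough to work on one chart. Let $m_1,\dots,m_r$ generate $M$.
Since $I=M_g$, every element of $I$ lies in $g^{1-N}M$ for $N\gg 1$. This gives (1).
Next, $A_N=A+g^{-N}MA_N$, so $I_N=(I\cap A)+g^{-N}MA_N$. For $N\gg1$ the first summand
is contained in the second, which gives (2).

Set $C:=A/(I\cap A)$ and let $K$ be the kernel of the map
$C[\xi_1,\dots,\xi_r]\to \gr_IA_g$ that sends $\xi_i$ to $g^{-N}m_i$. This
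homogeneous ideal does not depend on $N$. The map factors through a surjection onto
$\gr_{I_N}A_N$, and (3) says that $K$ goes to 0 there. Let $F\in A[\xi]$ be a
homogeneous lift of one of the finitely many generators of $K$, of degree $d$. Then
$F(m)\in I^{d+1}$, so $F(m)=g^{-e}F_1(m)$ for some $e$ and some homogeneous
$F_1\in A[\xi]$ of degree $d+1$. Thus
$$
F(g^{-N}m)=g^{N-e}F_1(g^{-N}m)\in I_N^{d+1}\quad\mbox{for $N\geq e$.}
$$

In (4), there is a monic polynomial $Q$ over $A$ such that $Q(c)=\sum m_ih_i$ with
$h_i\in H$. For $N\gg 1$ the $g^Nh_i$ are integral over $A$. Hence
$Q(c)=\sum (g^{-N}m_i)(g^Nh_i)$ is integral over $A_N$, and so is $c$.
For (5), take $H$ to be the normalization of $A_g$, and apply (4) to lifts of finitely
many generators of the integral closure of $C$ in $H/IH$. \qed

\begin{lem}\label{bdry.lem}
Let $(S,D)$ be a pair such that $G\subset D$ and $(\bar Z,D\cap \bar Z)$ is an snc pair.
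Assume that, near $Z$, one of the following holds.
\begin{enumerate}
\item $V$ is regular, $Z$ and $D$ are divisors and $Z+D$ is snc.
\item $(V,D\cap V)$ is semi-regular and $Z=V^{(k)}$ for some $k\geq 3$.
\end{enumerate}
Then, for $N\gg 1$, near every point of $\bar Z\subset S_N$ the preimage of $D$ is
$(u_1\cdots u_s=0)$, where the $u_i$ restrict to part of a regular system of
parameters on $\bar Z$.
\end{lem}

Proof. In both cases, near a point of $Z$, the set $D$ is a union of reduced Cartier
divisors that cut out, scheme theoretically, the distinct components of $D\cap Z$.
Each irreducible component of one of these Cartier divisors contains the corresponding
component of $D\cap Z$.

Fix $x\in \bar Z\setminus Z$. Let $T_1,\dots,T_r$ be the components of $D\cap Z$ whose
closures $\bar T_j$ contain $x$, and let $D_j$ be the union of the components of
$D\cap V$ that contain $T_j$. The divisor $D\cap\bar Z$ is snc and $G\cap \bar Z$ is a
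union of some of its other components. So $\bar T_i\cap \bar T_j$ is not contained in
$G$, that is, $T_i$ and $T_j$ meet. The local description at a common point shows that
$T_i\not\subset D_j$ for $i\neq j$.

Choose a chart $\spec A\ni x$ that meets only those components of $D\cap \bar Z$ that
pass through $x$. On this chart, near $Z$, the $D_j$ are exactly the above Cartier
divisors. In particular $D_j\cap Z=T_j$ as schemes. After shrinking, we have
$\bar T_j=(\bar t_j=0)$ and $g|_{\bar Z}=\bar u\prod \bar e_i^{\,a_i}$, where $\bar u$
is a unit, $a_i\geq 1$, and the $\bar e_i$ define the components of $G\cap\bar Z$.

Lift $\bar u$ and $\bar e_i$ to $u,e_i\in A$, and lift $\bar t_j$ to an element
$t_j\in A_g$ that vanishes on $D_j$. Then $D=(t_1\cdots t_r=0)$ on a neighborhood of
$Z$ in $\spec A_g$, hence on $(1+h\neq 0)$ for some $h\in I$. By (\ref{dil.lem}.1),
$$
t_j\in A_N,\quad h\in I_N\quad\mbox{and}\quad
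u\textstyle{\prod} e_i^{a_i}\in g(1+I_N)\quad\mbox{for $N\gg1$.}
$$
Elements of $1+I_N$ are units near $\bar Z$, so there the preimage of $D$ is
$\bigl(\prod e_i\prod t_j=0\bigr)$. Finitely many such charts cover
$\bar Z\setminus Z$. \qed

\begin{say}[Proof of (\ref{main.thm})]\label{main.pf}
If $(X',D')$ is semi-regular, then $D'$ contains no component of $X'^{(k)}$.
Since $X'\setminus U\subset D'$, the set $U^{(k)}$ is dense in $X'^{(k)}$.

Assume (\ref{main.thm}.1). Let $\cO$ be the strict henselization of the local ring of
a codimension 1 point of some $Z'$ as in (\ref{unram.defn}). By properness
$\spec \cO$ maps to $X'$. The image $x$ of the closed point has multiplicity
$\geq k\geq 3$, so it is an nc point. Over the strict henselization of $X'$ at $x$, the
normalization is a disjoint union of closed subschemes. Thus the branch cover splits
over the fraction field of $\cO$, proving (\ref{main.thm}.2).

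Conversely, assume (\ref{main.thm}.2). By (\ref{logres.prop}), $X$ satisfies
$(R_{n-1})$ in all three cases. We may assume that $X\setminus U\subset D$.

\medskip

{\it Step \ref{main.pf}.i.} The induction.
\medskip

Suppose that, after a $U$-blow-up, $(X,D)$ is semi-regular on an open set $V\supset U$,
and that the set $V^{(>k)}$ of points of $V$ of multiplicity $>k$ is closed in $X$. We
start with $V=U$ and $k$ the largest multiplicity on $U$. For $k\geq 2$ we construct a
$V$-blow-up that is semi-regular along the closure of $V^{(k)}$. If $V'$ is its
semi-regular locus then, as above, each $V^{(i)}$ is dense in $V'^{(i)}$. So
$V'^{(>k-1)}$ is closed, and we can go on with $k-1$. Condition (\ref{main.thm}.2)
depends only on the generic points of the strata, so it continues to hold.

A $V$-blow-up of $X\setminus V^{(>k)}$ extends trivially to $X$. We may therefore
remove $V^{(>k)}$ and assume that $Z:=V^{(k)}$ is closed in $V$. After blowing up
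$X\setminus V$, this set is the support of a Cartier divisor $G$.

\medskip

{\it Step \ref{main.pf}.ii.} The case $k\geq 3$.
\medskip

By $(R_{n-1})$ we may assume that $(\bar Z,D\cap\bar Z)$ is snc. Let
$\pi:\bar W\to\bar Z$ be the normalization of $\bar Z$ in the branch cover. It is
\'etale in codimension 1 by assumption, hence \'etale by purity of the branch locus.
Since $\bar W$ is regular, the line bundle $L$ of (\ref{nc.defn}.1) extends to a line
bundle $\bar L$ on $\bar W$. Let $X_N$ be a dilatation for the lattice $\pi_*\bar L$,
with $N\gg 1$.

\'Etale locally on $\bar Z$, the lattice has a basis $x_1,\dots,x_k$ made of generators
of $\bar L$ on the $k$ sheets. The algebra
$\cO_{\bar Z}[x_1,\dots,x_k]/(x_1\cdots x_k)$ has no $g$-torsion and equals
$\gr_I\cO_V$ over $Z$. By (\ref{dil.lem}.3), it is isomorphic to the associated graded
algebra of $X_N$ along $\bar Z$. Hence the completed strict henselization of $X_N$ at
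any $x\in\bar Z$ has the form $R/(F)$, where $R$ is regular, $R/(x_1,\dots,x_k)$ is
regular of codimension $k$, and
$$
F\equiv x_1\cdots x_k \mod (x_1,\dots,x_k)^{k+1}.
$$
By (\ref{dil.lem}.5), the normalization of $X_N$ contains $\bar W$, so it has at least
$k$ geometric points over $x$. Thus $F$ has at least $k$ prime factors. Their leading
forms multiply to $x_1\cdots x_k$. So there are exactly $k$ of them, with independent
linear parts.

Therefore $x$ is an nc point of multiplicity $k$, and $\bar Z$ is the multiplicity $k$
locus near $x$. By (\ref{bdry.lem}.2), the pair is of type (\ref{sreg.defn}.3) at $x$.

\medskip

{\it Step \ref{main.pf}.iii.} The case $k=2$.
\medskip

Let $\nu:Y\to X$ be the normalization and $B\subset \nu^{-1}(V)$ the conductor. Apply
(\ref{cover.prop}) to $(\bar Z,D\cap\bar Z)$ and $B\to Z$, and then (\ref{dil.lem}.5)
with any lattice. After these $V$-blow-ups, the closure $\bar B\subset Y$ is a good
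double cover of $(\bar Z,D\cap\bar Z)$.

Over $V$, the ideal $I$ of $Z$ in $X$ is also the ideal of $B$ in $Y$. Extend the line
bundle $I/I^2$ on $B$ to a line bundle on $\bar B$, and choose an $\cO_Y$-module $M$
for this lattice. We use $M$ to dilate both $Y$ and $X$. On a chart $\spec A\subset X$
with normalization $\spec R$, we get
$$
A_N=A+K\subset R+K=R_N,\quad\mbox{where}\quad K:=\textstyle{\sum_{d\geq 1}}g^{-Nd}M^d.
$$
For $N\gg1$, by (\ref{dil.lem}.2), $K$ is the ideal of $\bar Z$ in $X_N$ and also the
ideal of $\bar B$ in $Y_N$. By (\ref{dil.lem}.3), $\gr_KR_N$ is the symmetric algebra of
a line bundle on $\bar B$. So $Y_N$ is regular along $\bar B$, and $\bar B$ is a divisor
in it. The morphism $Y_N\to X_N$ is finite and the preimage of $\bar Z$ is $\bar B$.
Near $\bar Z$ it is therefore the normalization, with conductor $K$.

Thus $X_N$ has double points along $\bar Z$. By (\ref{bdry.lem}.1), applied to
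$\bar B\subset Y$, the pair is of type (\ref{sreg.defn}.2) there.

\medskip

{\it Step \ref{main.pf}.iv.} The case $k=1$.
\medskip

Now $\sing V$ is closed in $X$, and on $X\setminus \sing V$ the pair is snc over
$V^{(1)}$. Take a log resolution of it, using (\ref{logres.prop}) or $(R_n)$, and glue
$V$ back in. All earlier steps were $U$-blow-ups, so $f$ is a $U$-blow-up whenever this
last step is. \qed
\end{say}

Only the last step uses resolution in dimension $n$. So, for a quasi projective
fourfold over a perfect field of odd characteristic, (\ref{main.thm}.2) implies that
some $U$-blow-up is semi-regular along the closure of $\sing U$.

\begin{say}[Proof of (\ref{main.cor})]
In (1), run the above proof starting with $V=U$ and $k=2$. In Step \ref{main.pf}.iii we
may assume that $I\cap A\subset gI_N$. Then $(g=0)\subset X_N$ maps into
$\bar Z\setminus Z$, which has codimension $\geq 2$ in $X$. So, near $\sing X'$, we have
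$\ex(f)=(g=0)$ and $D'=f^{-1}_*D+\ex(f)$. Elsewhere $(X',D')$ is snc, and we only need
$\ex(f)$ to be a divisor. Its components of codimension $\geq 2$ are disjoint from
$\sing X'$. Blow them up and repeat Step \ref{main.pf}.iv. This is enough, because a proper
birational morphism of regular schemes has a divisorial exceptional set.

The codimension 1 points of a demi-normal scheme are regular points or nodes.
Nodes, separable or not, are double points \cite[1.41]{kol13}. So we can take $U$ to be
the set of points of types (\ref{sreg.defn}.1--2), and then $f_*\cO_{X'}=\cO_X$ since
$X$ is $S_2$.

In (2), the branches at a point of $U$ lie on distinct irreducible components. The
branch covers are therefore trivial, and (\ref{main.thm}) applies. Since $U^{(k)}$ is
dense in $X'^{(k)}$, every point of multiplicity $k$ of $X'$ lies on $k$ irreducible
components. Each of these is then regular. \qed
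\end{say}

\begin{say}[Proof of (\ref{3fold.thm})]\label{3fold.pf}
The points of $U^{(4)}$ are closed in $X$ and finite in number, so we can set them
aside. Then $Z:=U^{(3)}$ is closed in $U$ and $\dim \bar Z\leq 1$. Let $Y\to X$ be the
normalization and $\pi:W\to Z$ the branch cover. After $U$-blow-ups, using
(\ref{dil.lem}.5), we may assume that $X\setminus U$ is the support of a Cartier divisor
and that $\bar Z\subset X$ and $\bar W\subset Y$ are regular.

\medskip

{\it Step \ref{3fold.pf}.i.} Dilating the normalization.
\medskip

Let $B$ be the conductor divisor in the normalization of $U$, let $B^\nu$ be its
normalization, and let $P\subset B^\nu$ be the preimage of $Z$. On the $i$th branch of
$(x_1x_2x_3=0)$, the divisor $B$ has two branches. Let $(i,j)$ be the one on which $x_j$
is not identically 0. In this way $P$ parametrizes ordered pairs of distinct branches,
and we have two projections $p,q:P\to W$. With $L$ as in (\ref{nc.defn}.1), the conormal
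bundle of $P\subset B^\nu$ is $q^*L$, and that of $W\subset Y$ is $p_*q^*L$.

Let $\bar P$ be the normalization of $\bar Z$ in $P$. Then $p$ and $q$ extend to flat
double covers $\bar P\to \bar W$. Extend $L$ to a line bundle $\bar L$ on $\bar W$ and set
$\cL:=q^*\bar L$. Choose $M$ for the lattice $\pi_*\bar L$ of $Z\subset X$, and
$M_Y$ for the lattice $p_*\cL$ of $W\subset Y$. The first lattice maps into the second,
so we may assume that $M\subset M_Y$.

Let $Y_N$ be the dilatation of $Y$ for $N\gg 1$. By (\ref{dil.lem}.3) it is regular along
$\bar W$. The closure $B_N\subset Y_N$ of $B$ is a dilatation of the closure of $B$ in
$Y$. By (\ref{dil.lem}.3) again, its associated graded algebra along $\bar W$ is, up to
the twist by $g^{-N}$,
$$
\cO_{\bar W}\oplus \textstyle{\bigoplus_{d\geq 1}}\,p_*\cL^d.
$$
So the blow-up $\tilde B\to B_N$ of $\bar W$ has exceptional divisor $\bar P$. It is
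therefore finite, and $\tilde B$ is regular along $\bar P$. Let $J\subset \tilde J$ be
the ideals of $\bar W\subset B_N$ and $\bar P\subset\tilde B$. Then
$J/J^2\to \tilde J/\tilde J^2$ is onto and $\tilde J^2=J\tilde J$, so $J=\tilde J$ near
$\bar W$ by Nakayama's lemma. Thus $B_N$ has double points along $\bar W$, and it is
regular at the nearby points outside $\bar W$.

\medskip

{\it Step \ref{3fold.pf}.ii.} Descending to $X$.
\medskip

On a chart $\spec A\subset X$, write $Y_N=\spec R_N$ and set $A':=R_N\cap A_g$. This
ring contains $A_N=A[g^{-N}M]$. It also contains the ideal of $B_N$, because $B$ is the
conductor. We claim that $R_N$ is finite over $A'$ for $N\gg1$.

Let $H$ be the coordinate ring of $B^\nu$, let the $m_i$ generate $M$, and let $y$ be one
of finitely many generators of $M_Y$. The classes of the $m_i$ generate $\cL$, and the
class of $y$ is a section of $\cL$. Hence $y\equiv\sum c_im_i$ modulo $I^2H$, where the
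$c_i\in H$ restrict to regular functions on $\bar P$. Changing the $c_i$ by elements of
$IH$, we get
$$
g^{-N}y=\textstyle{\sum}\, c_i\cdot g^{-N}m_i \quad\mbox{in $H$.}
\eqno{(\ref{3fold.pf}.1)}
$$
By (\ref{dil.lem}.4), the $c_i$ are integral over $A_N$ for $N\gg 1$. So there is a monic
polynomial $Q$ over $A_N$ such that $Q(g^{-N}y)$ vanishes on $B_N$, and hence lies in
$A'$. This proves the claim.

By the Artin--Tate lemma, $A'$ is a finitely generated $A$-algebra. These algebras glue to
a subalgebra of $j_*\cO_U$, which is generated by a fractional ideal containing 1. Its
spectrum is an open subset of the blow-up $X_1$ of this fractional ideal. The closure of
$Z$ in $X_1$ is the image of $\bar W$. It is finite and birational over $\bar Z$, so it is
again $\bar Z$.

A point of $Y_N$ over $\bar Z$ lies on $B_N$, and the $g^{-N}m_i$ vanish at it. By
(\ref{3fold.pf}.1) so do the $g^{-N}y$. Thus the preimage of $\bar Z$ in $Y_N$ is
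$\bar W$, as a set.

\medskip

{\it Step \ref{3fold.pf}.iii.} Conclusion.
\medskip

Work near a point $x\in \bar Z\setminus Z$. By the previous steps, $Y_N$ is the
normalization of $X_1$, it is regular, and the conductor $B_N$ is semi-regular.
Let $\Sigma\subset X_1$ be the image of $B_N$. Since $U$ is $S_2$, a function on $Y_N$
descends to $X_1$ iff its restriction to $B_N$ is the pull-back of a rational function on
$\Sigma$. As $B_N\setminus \bar W$ is regular, it follows that $\Sigma\setminus \bar Z$ is
normal. It has dimension $\leq 2$, so after shrinking the neighborhood it is regular, and
$B_N$ is a flat double cover of it. Hence $X_1$ is semi-regular on a punctured
neighborhood of $x$, with triple points only along $Z$.

Let $F\subset\bar Z$ be the finite set over which $\bar W\to\bar Z$ is not \'etale. Let
$U_1$ be the union of $U$ and of such punctured neighborhoods of the points of $F$. Then
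$U_1\subset X_1\setminus F$ satisfies (\ref{main.thm}.2). Apply (\ref{main.thm}) to it,
with $D=\emptyset$, and put the points of $F$ back. \qed
\end{say}

\begin{say}[The extra points]
Over an algebraically closed field of characteristic $\neq 2,3$, the points of $F$ have
only two formal types. To find them, let $\tau$ be the gluing involution of the
normalization of $B_N$. On $P$ it sends $(i,j)$ to $(l,j)$, where $l$ is the third branch.

If the monodromy has order 3, then $Y_N$ has one point over $x$ and $B_N=B_1\cup B_2$ is nc
there. The map $\tau:B_1\to B_2$ restricts to an automorphism of order 3 of $\bar W$.
Linearizing it and transporting coordinates by $\tau$, we see that the singularity is
$$
\A^3\big/\bigl((u,0,t)\sim(0,u,\zeta t)\bigr),\quad
\mbox{where $\zeta$ is a primitive cube root of 1.}
$$

If the monodromy has order 2, then $Y_N$ has two points over $x$. At the first, $B_N$ has a
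pinch point. At the second, $B_N=B_1\cup B_2$ is nc. Here $\tau$ identifies $B_1$ with the
normalization of the pinch point. It acts on $B_2$ as a reflection, since $\cL$ is pulled
back by the $\tau$-invariant map $q$. This is the gluing datum of
$$
\bigl(u(z^2-wy^2)=0\bigr)\subset\A^4.
$$
\end{say}

Note that (\ref{3fold.thm}) says nothing about the exceptional divisor near $F$.
In characteristic 0, models with smooth normalization that keep the nc locus also exist in
dimension 4, and it is remarked in \cite{bbr} that this is special to low dimensions. The
next example shows that, in dimension 5, such models cannot be equivariant.

\begin{exmp}\label{5fold.exmp}
Let $\Gm$ act on
$$
X:=\bigl((z_1^2-uy_1^2)(z_2^2-uvy_2^2)=0\bigr)\subset\A^6_{\C}
$$
by scaling the $y_i$ and $z_i$. The open set $U:=(uv\neq 0)$ is nc. We claim that no
$\Gm$-equivariant $U$-modification $X'$ has smooth normalization.

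Suppose that one does. Let $Z'$ be the normalization of the closure of $U^{(4)}$ in $X'$.
It is proper and birational over $\A^2_{u,v}$. The closures $W_1,W_2$ of the two
components of the branch cover are components of the fixed locus of $\Gm$ on the
normalization of $X'$, hence smooth. They are the normalizations of $Z'$ in
$\C(\sqrt u,v)$ and $\C(\sqrt{u/v},v)$.

Let $\gamma\in Z'$ be the point over the origin on the birational transform of $(u=0)$.
The surface $W_2$ is an iterated blow-up of the minimal resolution of $(r^2=uv)$. So, at
the point over $\gamma$, it has coordinates $v^{-m}\sqrt{u/v}$ and $v$ for some $m\geq 0$.
The curve $(v=0)$ maps onto a curve $C\subset Z'$ through $\gamma$ such that
$\operatorname{ord}_Cu/\operatorname{ord}_Cv=2m+1$. In the same way, $W_1$ has coordinates
$v^{-m'}\sqrt u$ and $v$ over $\gamma$, and the preimage of $C$ must be $(v=0)$. So the
same ratio equals $2m'$, a contradiction.
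\end{exmp}

I have not been able to settle the following two questions. For the first, the only
missing ingredient is (\ref{cover.prop}) in dimensions $\geq 3$.

\begin{prob}
\begin{enumerate}
\item Does $(R_n)$ imply (\ref{main.thm}) when 2 is not invertible?
\item Does every variety in characteristic 0 have a modification, not necessarily
equivariant, that has smooth normalization and is an isomorphism over the nc locus?
\end{enumerate}
\end{prob}

\end{document}
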